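\documentclass[12pt,letterpaper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\Hcal}{{\mathcal H}}
\newcommand*{\Kcal}{{\mathcal K}}
\newcommand*{\R}{{\mathbb R}}
\newcommand*{\loc}{{\mathrm{loc}}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\BV}{\mathrm{BV}}
\newcommand*{\Om}{\Omega}
\newcommand*{\dOm}{\partial\Omega}
\newcommand*{\cOm}{\overline{\Omega}}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The Dirichlet problem for functions of least gradient in metric measure
spaces: a proof without level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

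\begin{abstract}
We give a short proof of the theorem of Lahti, Mal\'y, Shanmugalingam and
Speight~\cite{LMSS} that the least gradient problem with continuous BV data is
solvable in a bounded domain of a metric measure space, provided that the
boundary has positive mean curvature and finite codimension~$1$ Hausdorff
measure. The proof consists of a minimization, a comparison with a barrier, and a
covering of the boundary. It uses neither the coarea formula nor the fine
properties of BV functions. The same cutoff functions show that the data may be
any continuous function on the boundary, without the additional regularity of
the boundary that~\cite{LMSS} requires for such data.
\end{abstract}

\section{Introduction}
Sternberg, Williams and Ziemer~\cite{SWZ} found that the curvature of the
boundary of a Euclidean domain $\Om$ decides whether the problem
\[
  \min\bigl\{\|Du\|(\Om)\,:\,u\in\BV(\Om),\ Tu=f\text{ on }\dOm\bigr\}
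\]
can be solved for all continuous $f$, where $Tu$ denotes the trace of $u$. Guided
by the result of Bombieri, De Giorgi and Giusti~\cite{BGG} that the superlevel
sets of a solution minimize perimeter, they built the solution one level at a
time. Lahti, Mal\'y, Shanmugalingam and Speight~\cite{LMSS} defined positive mean
curvature for boundaries in doubling metric measure spaces with a $1$-Poincar\'e
inequality, and carried the construction over to that setting. Kline later built
on their work to treat discontinuous data~\cite{K1} and obstacle
problems~\cite{K2}.

The purpose of this paper is to give a simpler proof of the main theorem
of~\cite{LMSS}, which is Theorem~4.11 there and Theorem~\ref{thm:main} below.
(We use the numbering of the arXiv version.) The original proof produces, for
almost every $t$, a smallest perimeter-minimizing set with exterior data
$\{f>t\}$. It shows that these sets are nested and solve the problem in the sense
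of traces, and it assembles a function from countably many of them. Along the way
it uses the compact embedding of BV, the coarea formula, the maximum principle
of~\cite{HKLS}, and the decomposition of $\|Du\|$ from~\cite{AMP}, which rests on
Ambrosio's structure theorem for sets of finite perimeter~\cite{A}.

The proof given here needs none of these. We take a minimizer $u$ of
$\|Du\|(\cOm)$ among the functions equal to $f$ outside $\Om$. If
$f\ge a\chi_B$ for a small ball $B$ centered on $\dOm$, then $u/a$ can be
compared directly with a minimizer for the data $\chi_B$, and the curvature
condition gives $u\ge a$ near the center of $B$. This yields the boundary values.
It remains to compare $u$ with a function $v$ that has the same trace, and we do
so by cutting off $v-u$ on a suitable cover of $\dOm$. Apart from the elementary
calculus of upper gradients, the only result of BV theory that we quote is that
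$\|Du\|$ is a measure.

Several of the ideas have appeared before. The plan of minimizing first and
applying a barrier afterwards is that of Jerrard, Moradifam and
Nachman~\cite[Theorem~1.1]{JMN}. They work in Euclidean Lipschitz domains, where
they rely on classical trace theory and on the minimality of superlevel sets.
Comparing two minimizers through their minimum and maximum is a standard device,
found in~\cite{JMN} and in~\cite[Lemma~3.3 and Remark~3.5]{LMSS}. The statement
of Lemma~\ref{lem:zero}, on functions with zero trace, is a case of a theorem of
Lahti and Shanmugalingam~\cite[Theorem~6.1]{LS}. Its
counterpart~\cite[Lemma~4.7]{LMSS} is the point at which the structure theory
enters the original proof. We prove it from the definition of Hausdorff measure,
by the kind of covering argument that goes back to Painlev\'e and
Besicovitch~\cite{Be} in the study of removable sets for analytic functions. Our
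contribution is this elementary proof, together with the observation that level
sets can be avoided at every step.

In Section~\ref{sec:cont} we pass to arbitrary data $f\in C(\dOm)$. This was done
in~\cite[Theorem~5.5]{LMSS} under the assumption, kept in~\cite{K1,K2}, that the
codimension~$1$ Hausdorff measure on $\dOm$ is doubling and lower codimension~$1$
Ahlfors regular. We show that its finiteness is enough.

\section{Notation and definitions in the metric setting}
The standing assumptions are those of~\cite{LMSS}. Thus $(X,d)$ is a complete
metric space and $\mu$ is a Borel regular measure with
\[
  0<\mu(2B)\le C_D\,\mu(B)<\infty
\]
for all open balls $B=B(x,r)$, where $2B=B(x,2r)$. In particular, closed bounded
sets are compact. The space supports a $1$-Poincar\'e inequality, although no
argument below invokes it. We fix a nonempty bounded domain $\Om\subset X$ with
$\mu(X\setminus\Om)>0$.

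A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve $\gamma$
with endpoints $x,y$. For locally Lipschitz $u$, an example is
$\Lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. For $U$ open and
$u\in L^1_\loc(U)$, put
\[
  \|Du\|(U)=\inf\Bigl\{\liminf_{j\to\infty}\int_U g_j\,d\mu\,:\,
  u_j\to u\text{ in }L^1_\loc(U)\Bigr\},
\]
where $g_j$ is an upper gradient of $u_j$ in $U$. One may equally use $1$-weak
upper gradients, since these can be approximated in $L^1$ by upper
gradients~\cite[Lemma~1.46]{BB}. For a general set $A$, the number $\|Du\|(A)$ is
the infimum of $\|Du\|(U)$ over open $U\supset A$. We write $u\in\BV(U)$ if
$u\in L^1(U)$ and $\|Du\|(U)<\infty$, and $u\in\BV_\loc(X)$ if this holds for all
bounded open $U$. Also, $P(E,X)=\|D\chi_E\|(X)$.

If $u\in\BV(U)$, then $\|Du\|$ is a finite Borel measure on $U$
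by~\cite[Theorem~3.4]{Mr}. It is immediate from the definition that $\|Du\|$ is
subadditive in $u$, that $\|D(\alpha u+\beta)\|=|\alpha|\,\|Du\|$ for
$\alpha,\beta\in\R$, and that truncating $u$ does not increase $\|Du\|$.
Likewise, for open $U$, the quantity $\|Du\|(U)$ depends only on $u|_U$ and is
lower semicontinuous under convergence in $L^1_\loc(U)$. We need three more
standard consequences of the definition.

First, for $u,v\in\BV_\loc(X)$ and $A\subset X$,
\begin{equation}\label{eq:lattice}
  \|D\min\{u,v\}\|(A)+\|D\max\{u,v\}\|(A)\le\|Du\|(A)+\|Dv\|(A).
\end{equation}
It is enough to consider open $A$. If the approximating functions $u_j,v_j$ have
upper gradients $g_j,h_j$, then $g_j\chi_{\{u_j\le v_j\}}+h_j\chi_{\{u_j>v_j\}}$
and $h_j\chi_{\{u_j\le v_j\}}+g_j\chi_{\{u_j>v_j\}}$ are $1$-weak upper gradients
of their minimum and maximum~\cite[Corollary~2.20]{BB}. These add up to
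$g_j+h_j$, and we let $j\to\infty$.

Second, let $w\in\BV(U)$, and let $\eta\colon X\to[0,1]$ be locally Lipschitz
with compact support in $U$. Then $\eta w$, extended by zero, satisfies
\begin{equation}\label{eq:leibniz}
  \|D(\eta w)\|(X)\le\|Dw\|(U)+\int_U|w|\Lip\eta\,d\mu.
\end{equation}
Indeed, if $w_j$ approximates $w$ and has upper gradient $g_j$, then
$(g_j+|w_j|\Lip\eta)\chi_U$ is a $1$-weak upper gradient of $\eta w_j$ in $U$ by
the product rule~\cite[Theorem~2.15]{BB}. It is one in $X$ as well, because a
curve splits into finitely many pieces that lie in $U$ or miss the support of
$\eta$. Since $\Lip\eta$ is bounded and compactly supported in $U$, we can let
$j\to\infty$. In particular, a function in $\BV(U)$ with compact support in $U$
belongs to $\BV(X)$.

Third, for each $z\in X$,
\begin{equation}\label{eq:balls}
  P(B(z,r),X)<\infty\quad\text{for almost every }r>0.
\end{equation}
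In fact, the approximations $\min\{1,j(r-d(\cdot,z))_+\}$ give
$P(B(z,r),X)\le2m'(r)$ wherever the monotone function $m(r)=\mu(B(z,r))$ is
differentiable.

The \emph{codimension $1$ Hausdorff measure} is the Borel measure given by
\[
  \Hcal(A)=\sup_{\delta>0}\ \inf\Bigl\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}\,:\,
  A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Bigr\},
\]
the covers being finite or countable. A function $u$ on $\Om$ has \emph{trace}
$Tu(z)\in\R$ at $z\in\dOm$ if
\[
  \lim_{r\to0^+}\fint_{B(z,r)\cap\Om}|u-Tu(z)|\,d\mu=0.
\]
For $u\in L^1_\loc(X)$, the \emph{approximate upper limit} $u^\vee(x)$ is the
infimum of those $t$ for which $\{u>t\}$ has density zero at $x$. By Lebesgue's
differentiation theorem, $u^\vee=u$ a.e. If $a\le u\le b$ a.e.\ in an open set,
then $a\le u^\vee\le b$ at every point of that set.

\begin{defn}\label{def:weak}
For $f\in\BV_\loc(X)$, let
\[
  \Kcal_f=\{v\in\BV_\loc(X)\,:\,v=f\text{ on }X\setminus\Om\}
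  \quad\text{and}\quad I(v)=\|Dv\|(\cOm).
\]
A \emph{weak solution} with boundary data $f$ is a minimizer of $I$ in $\Kcal_f$.
\end{defn}

The definition in~\cite{LMSS} tests only against $\Kcal_f\cap\BV(X)$, so our weak
solutions are weak solutions in that sense too. When $f$ has bounded support, as
in Definition~\ref{def:pmc} below, we have $\Kcal_f\subset\BV(X)$ and the two
definitions are identical.

\begin{defn}
A \emph{solution} with boundary data $f\colon\dOm\to\R$ is a minimizer of
$\|Dv\|(\Om)$ among all $v\in\BV(\Om)$ with $Tv=f$ $\Hcal$-a.e.\ on $\dOm$.
\end{defn}

\section{Preliminary results on weak solutions and traces}
We begin with the direct method. Since the energy is convex, weak compactness is
all that is needed.

\begin{lem}\label{lem:exist}
If $f\in\BV_\loc(X)$ and $0\le f\le1$, then there is a weak solution $u$ with
boundary data $f$ such that $0\le u\le1$.
\end{lem}

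\begin{proof}
Fix a ball $U\supset\cOm$. The measurable functions $v\colon X\to[0,1]$ that
equal $f$ outside $\Om$ can be identified with a closed, bounded, convex subset
of $L^2(\Om)$. On this weakly compact set, $v\mapsto\|Dv\|(U)$ is convex and
lower semicontinuous, hence weakly lower semicontinuous, and it is finite at $f$.
Let $u$ be a minimizer. As $u-f\in\BV(U)$ has compact support in $U$, we have
$u\in\Kcal_f$. Truncating any $v\in\Kcal_f$ to $[0,1]$ shows that
$\|Du\|(U)\le\|Dv\|(U)$. Subtracting $\|Df\|(U\setminus\cOm)$ from both sides
gives $I(u)\le I(v)$.
\end{proof}

To a finite cover of $\dOm$ by balls $B_i=B(x_i,r_i)$ we associate the Lipschitz
\emph{cutoff function} $\psi=\max_i\min\{1,(3-2d(\cdot,x_i)/r_i)_+\}$. It takes
values in $[0,1]$, equals $1$ in a neighborhood of $\dOm$, and satisfies
\begin{equation}\label{eq:cutoff}
  \psi\le\sum_i\chi_{2B_i},\qquad \Lip\psi\le2\sum_i\frac{\chi_{2B_i}}{r_i}.
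\end{equation}

\begin{lem}\label{lem:zero}
Assume that $\Hcal(\dOm)<\infty$. Let $w\in\BV(\Om)$ satisfy $|w|\le1$ and $Tw=0$
$\Hcal$-a.e.\ on $\dOm$, and set $w=0$ outside $\Om$. Then $w\in\BV(X)$ and
$\|Dw\|(\dOm)=0$.
\end{lem}

\begin{proof}
Let $\eps>0$. Call a ball $B$ \emph{bad} if $\int_{2B}|w|\,d\mu>\eps\mu(B)$, and
let $G_k$ be the union of all bad balls of radius at most $1/k$. The sets $G_k$
are open and decrease with $k$. If a ball $B$ of radius $r$ contains a point
$z\in\dOm$, then $2B\subset B(z,3r)\subset4B$, and so
\[
  \frac1{\mu(B)}\int_{2B}|w|\,d\mu\le C_D^2\fint_{B(z,3r)\cap\Om}|w|\,d\mu.
\]
Hence no point $z$ with $Tw(z)=0$ lies in every $G_k$. Since
$\Hcal(\dOm)<\infty$, we can fix $k$ with $\Hcal(\dOm\cap G_k)<\eps$.

By the definition of $\Hcal$, the sets $\dOm\cap G_k$ and $\dOm\setminus G_k$
have covers by balls of radii at most $1/k$ for which the sums
$\sum_i\mu(B_i)/r_i$ are less than $\eps$ and $\Hcal(\dOm)+1$, respectively. Any
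bad ball in the second cover is contained in $G_k$, and we discard it. From the
two covers together, select a finite cover $\{B_i\}$ of the compact set $\dOm$.
The integral $\int_{2B_i}|w|\,d\mu$ is at most $C_D\,\mu(B_i)$ for balls of the
first cover, and at most $\eps\mu(B_i)$ for balls of the second. As $r_i\le1$,
the associated cutoff function $\psi_\eps$ satisfies
\[
  \int_X|w|(\psi_\eps+\Lip\psi_\eps)\,d\mu
  \le3\sum_i\frac1{r_i}\int_{2B_i}|w|\,d\mu
  \le3\eps\bigl(C_D+\Hcal(\dOm)+1\bigr).
\]
In particular, $(1-\psi_\eps)w\to w$ in $L^1(X)$ as $\eps\to0$. Lower
semicontinuity and~\eqref{eq:leibniz}, with $U=\Om$ and
$\eta=(1-\psi_\eps)\chi_\Om$, now give
\[
  \|Dw\|(X)\le\liminf_{\eps\to0}
  \Bigl(\|Dw\|(\Om)+\int_\Om|w|\Lip\psi_\eps\,d\mu\Bigr)=\|Dw\|(\Om).
\]
Thus $w\in\BV(X)$ and $\|Dw\|(X\setminus\Om)=0$.
\end{proof}

\section{Domains with boundary of positive mean curvature}
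The curvature condition is that of~\cite[Definition~4.1]{LMSS}.

\begin{defn}\label{def:pmc}
The boundary $\dOm$ has \emph{positive mean curvature} if there are $r_0>0$ and a
non-decreasing $\varphi\colon(0,\infty)\to(0,\infty)$ with the following
property. Whenever $z\in\dOm$, $0<r<r_0$ and $P(B(z,r),X)<\infty$, every weak
solution $h$ with boundary data $\chi_{B(z,r)}$ satisfies $h^\vee\ge1$ on
$B(z,\varphi(r))$.
\end{defn}

Although the condition mentions only characteristic functions of balls, it
supplies barriers for all non-negative data.

\begin{lem}\label{lem:barrier}
Assume that $\dOm$ has positive mean curvature, and let $u$ be a weak solution
with non-negative boundary data $f\in\BV_\loc(X)$. If $f\ge a>0$ in a
neighborhood of $z\in\dOm$, then $u\ge a$ a.e.\ in a neighborhood of $z$.
\end{lem}

\begin{proof}
Dividing $u$ and $f$ by $a$, we may take $a=1$. By~\eqref{eq:balls}, there is a
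ball $B=B(z,r)$ of finite perimeter with $r<r_0$ and $\chi_B\le f$ on $X$.
Lemma~\ref{lem:exist} provides a weak solution $h$ with boundary data $\chi_B$.
Then $\max\{u,h\}\in\Kcal_f$ and $\min\{u,h\}\in\Kcal_{\chi_B}$.
By~\eqref{eq:lattice} and the minimality of $u$,
\[
  I(\min\{u,h\})\le I(h)+I(u)-I(\max\{u,h\})\le I(h).
\]
So $\min\{u,h\}$ is also a weak solution with boundary data $\chi_B$, and
Definition~\ref{def:pmc} gives $u\ge\min\{u,h\}\ge1$ a.e.\ in $B(z,\varphi(r))$.
\end{proof}

We can now prove the main theorem of~\cite{LMSS}.

\begin{thm}\label{thm:main}
Assume that $\dOm$ has positive mean curvature and $\Hcal(\dOm)<\infty$. For
every $f\in\BV_\loc(X)\cap C(X)$ there is a function $u\in\BV_\loc(X)$ that is
both a solution and a weak solution with boundary data $f$, and that satisfies
\begin{equation}\label{eq:limit}
  \lim_{\Om\ni y\to z}u(y)=f(z)\quad\text{for every }z\in\dOm.
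\end{equation}
\end{thm}

\begin{proof}
The assertion is invariant under $f\mapsto\alpha f+\beta$ with $\alpha>0$, so we
may assume that $0<f<1$ on the compact set $\cOm$. The truncation $\tilde f$ of
$f$ to $[0,1]$ then agrees with $f$ near $\cOm$. The map
$v\mapsto v+f-\tilde f$ takes $\Kcal_{\tilde f}$ onto $\Kcal_f$ and changes
nothing near $\cOm$, so we may also assume that $0\le f\le1$ on $X$.

Let $u$ be the weak solution from Lemma~\ref{lem:exist}, modified on a null set
so that $u=u^\vee$ in $\Om$. Let $z\in\dOm$ and $0<a<f(z)<b<1$. As $f$ is
continuous, Lemma~\ref{lem:barrier}, applied to $u$ with data $f$ and to $1-u$
with data $1-f$, shows that $a\le u\le b$ a.e.\ in some ball centered at $z$. By
the choice of representative, the same bounds hold at every point of $\Om$ in
that ball. This proves~\eqref{eq:limit}, and hence $Tu=f$ on $\dOm$.

Now let $v\in\BV(\Om)$ with $Tv=f$ $\Hcal$-a.e.\ on $\dOm$. Truncation to $[0,1]$
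preserves this trace and does not increase $\|Dv\|(\Om)$, so we may assume that
$0\le v\le1$. Lemma~\ref{lem:zero} applies to the function $w$ that equals $v-u$
in $\Om$ and zero elsewhere. Thus $u+w\in\Kcal_f$ and $\|Dw\|(\dOm)=0$. Since
$u+w=v$ in $\Om$, we obtain
\[
  \|Du\|(\Om)+\|Du\|(\dOm)=I(u)\le I(u+w)\le\|Dv\|(\Om)+\|Du\|(\dOm).
\]
The term $\|Du\|(\dOm)$ is finite, so $\|Du\|(\Om)\le\|Dv\|(\Om)$, and $u$ is a
solution.
\end{proof}

\begin{remark}
The curvature condition was used at one boundary point at a time. The proof is
therefore unchanged if $r_0$ and $\varphi$ depend on $z$, as
in~\cite[Remark~4.13]{LMSS} and~\cite{K1}.
\end{remark}

\section{Arbitrary continuous boundary data}\label{sec:cont}
To apply Theorem~\ref{thm:main} to a function given only on $\dOm$, we need a
continuous BV extension. As in~\cite{MSS} and~\cite[Section~5]{LMSS}, we follow
Gagliardo's idea~\cite{Ga} of placing successive approximations in thinner and
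thinner layers around the boundary. The cutoff functions~\eqref{eq:cutoff} take
the place of the Whitney cover and the boundary averages used in those papers.

\begin{prop}\label{prop:ext}
If $\Hcal(\dOm)<\infty$, then every $f\in C(\dOm)$ has an extension
$F\in\BV(X)\cap C(X)$.
\end{prop}

\begin{proof}
Lipschitz functions are dense in $C(\dOm)$, so we can write
$f=\sum_{k=1}^\infty f_k$, where $f_k$ is $L_k$-Lipschitz with $L_k\ge1$,
$|f_k|\le M_k$, and $\sum_kM_k<\infty$. By McShane extension and truncation, we
extend each $f_k$ to $X$ with the same two bounds.

Put $A=\Hcal(\dOm)+1$. For each $k$, take a finite cover of $\dOm$ by balls $B_i$
of radii $r_i\le2^{-k}/L_k$ with $\sum_i\mu(B_i)/r_i\le A$, and let $\psi_k$ be
its cutoff function. By~\eqref{eq:cutoff},
\[
  \int_X\psi_k\,d\mu\le\frac{C_DA}{2^kL_k}
  \quad\text{and}\quad
  \int_X\Lip\psi_k\,d\mu\le2C_DA.
\]
The series $F=\sum_k\psi_kf_k$ converges uniformly and in $L^1(X)$. Hence $F$ is
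continuous and integrable, and $F=f$ on $\dOm$. By lower semicontinuity,
\[
  \|DF\|(X)\le\sum_k\int_X(L_k\psi_k+M_k\Lip\psi_k)\,d\mu
  \le C_DA\sum_k(2^{-k}+2M_k)<\infty.\qedhere
\]
\end{proof}

\begin{thm}
Assume that $\dOm$ has positive mean curvature and $\Hcal(\dOm)<\infty$. For
every $f\in C(\dOm)$ there is a solution $u\in\BV(\Om)$ with boundary data $f$
that satisfies~\eqref{eq:limit}.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} to the extension given by
Proposition~\ref{prop:ext}.
\end{proof}

\end{document}
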